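\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\declaretheorem[name=Corollary,sibling=thm,style=plain]{cor}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{Trace Zero Matrices, Commutators and Krull Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a commutative Noetherian ring of Krull dimension at least $3$ there is, for every $n\ge2$, an $n\times n$ trace $0$ matrix that is not a commutator. This removes both the bound on $n$ and the regularity hypothesis from a theorem of Suwama. We also construct a $3\times3$ trace $0$ non-commutator over every Noetherian ring of dimension $2$. In the other direction, we prove that every trace $0$ matrix over a Dedekind domain is a commutator, which solves a problem of Stasinski. Thus, among integrally closed Noetherian domains, those over which all trace $0$ matrices are commutators are exactly those of dimension at most $1$.
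\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring. A matrix in $\Mat_n(R)$ is a \emph{commutator} if it equals $[A,B]:=AB-BA$ for some $A,B\in\Mat_n(R)$. Commutators have trace $0$, and we ask for which $R$ and $n$ this is the only restriction.

It is the only restriction over a field, by work of Shoda \cite{Sho37} and of Albert and Muckenhoupt \cite{AM57}. Laffey and Reams \cite{LR94} proved the same over $\mathbb Z$, and Stasinski \cite{Sta16,Sta18} over all principal ideal rings. For Dedekind domains, Lissner \cite{Lis65} settled the case $n=2$, and the general case was posed as a problem in \cite[Section 7]{Sta16}. Suwama \cite{Suw21} treated nilpotent matrices when the domain contains an infinite field. In Section~\ref{sec:dedekind} we solve the problem in full.

\begin{restatable*}{thm}{dedekind}\label{thm:dedekind}
Let $R$ be a Dedekind domain and $n\ge1$. Then every trace $0$ matrix in $\Mat_n(R)$ is a commutator.
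\end{restatable*}

In higher dimension there are counterexamples. Lissner \cite{Lis61} found them over a polynomial ring in $m$ variables for $2\le n\le\frac{m+1}2$, and Mesyan \cite{Mes06} gave $2\times2$ examples over more general rings. The widest range known to us is due to Suwama \cite{Suw21}: if $R$ has a regular localisation of dimension $m\ge3$ at a maximal ideal, then there are counterexamples for $2\le n\le\frac{m^2+2m+5}8$. Our main theorem, proved in Section~\ref{sec:construction}, shows that no upper bound on $n$ and no regularity are needed.

\begin{restatable*}{thm}{main}\label{thm:main}
Let $R$ be a commutative ring with a prime ideal $\fp$ such that $R_\fp$ is Noetherian of dimension at least $3$. Then for every $n\ge2$ there is a trace $0$ non-commutator in $\Mat_n(R)$.
\end{restatable*}

Suwama asked in \cite[Section 3]{Suw21} whether, over a Noetherian ring of bounded embedding dimension, all sufficiently large trace $0$ matrices are commutators. Theorem~\ref{thm:main} gives a negative answer, already for $k[x,y,z]$.

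The number $3$ in Theorem~\ref{thm:main} cannot be lowered, since every $2\times2$ trace $0$ matrix over a regular local ring of dimension $2$ is a commutator (\cite{Tow70}; see \cite[Section 6]{Suw21}). For these rings, every size $n\ge3$ was left open in \cite{Suw21}. In Sections~\ref{sec:valued} and~\ref{sec:3x3} we settle the size $3$, for all Noetherian rings of dimension $2$.

\begin{restatable*}{thm}{surface}\label{thm:surface}
Let $R$ be a commutative ring with a prime ideal $\fp$ such that $R_\fp$ is Noetherian of dimension at least $2$. Then there is a trace $0$ non-commutator in $\Mat_3(R)$.
\end{restatable*}

This applies for instance to $\mathbb Z[x]$, $\mathbb C[x,y]$ and $\mathbb C[[x,y]]$. Together with Theorem~\ref{thm:dedekind}, it gives a classification.

\begin{restatable*}{cor}{classification}\label{cor:class}
For an integrally closed Noetherian domain $R$, the following are equivalent:
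\begin{enumerate}
\item every trace $0$ matrix over $R$, of any size, is a commutator;
\item every trace $0$ matrix in $\Mat_3(R)$ is a commutator;
\item $\dim R\le1$.
\end{enumerate}
\end{restatable*}

For regular local rings, the only case we do not decide is dimension $2$ with $n\ge4$; see Question~\ref{q:open}.

\section{Dedekind Domains}\label{sec:dedekind}
In this section $n\ge2$, rows and columns are numbered from $0$ to $n-1$, and we identify $R^n$ with the module $R[t]_{<n}$ of polynomials of degree less than $n$.

We look for a companion matrix whose powers are orthogonal to $C$ under the trace form. The main idea is that this is a \emph{linear} condition on its characteristic polynomial. The solutions generically form a pencil of binary forms, and we will choose a point of the projective line over $R$ at which the pencil has no base point modulo any prime. We begin with a form of the criterion of Laffey and Reams \cite[Section 3]{LR94}.

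\begin{lemma}\label{lem:LR}
Let $R$ be a commutative ring and $A,C\in\Mat_n(R)$. Suppose that $R^n$ has a basis $v_0,\dots,v_{n-1}$ with $Av_j=v_{j+1}$ for $j<n-1$, and that $\tr(A^kC)=0$ for all $k\ge0$. Then $C=[A,B]$ for some $B\in\Mat_n(R)$.
\end{lemma}
\begin{proof}
Define $B$ by $Bv_0=0$ and $Bv_{j+1}=ABv_j-Cv_j$. Then $D:=C-[A,B]$ kills $v_0,\dots,v_{n-2}$, so $\tr(A^kD)=0$ says that the last coordinate of $A^kDv_{n-1}$ vanishes. Taking $k=0,\dots,n-1$ in turn gives $Dv_{n-1}=0$.
\end{proof}

Let $F$ be a field and let $C=(c_{ij})\in\Mat_n(F)$ have trace $0$. For $f\in F[t]_{\le n}$, let $\mathcal B_f\in\Mat_n(F[s])$ be the matrix of the operator
\[
h(t)\longmapsto\frac{f(s)h(t)-f(t)h(s)}{s-t}\qquad(h\in F[t]_{<n}),
\]
and put $\Phi_C(f):=\tr(C\mathcal B_f)\in F[s]$. This is linear in $C$ and in $f$. Expanding the quotient for $f=t^m$ and $h=t^j$, we find that the coefficient of $s^l$ in $\Phi_C(t^m)$ is
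\begin{equation}\label{eq:phi}
\varphi_{lm}=\begin{cases}
\phantom{-}\sum_{j\le l}c_{j,\,j+m-l-1}&\text{if }l<m,\\[2pt]
-\sum_{j>l}c_{j,\,j+m-l-1}&\text{if }l\ge m.
\end{cases}
\end{equation}
Since $\tr C=0$, only $l\le n-2$ occurs. Hence $\dim\ker\Phi_C\ge2$.

If $\deg f=n$, identify $F[t]_{<n}$ with $F[t]/(f)$ and let $T$ be multiplication by $t$. Then $\mathcal B_f$ is multiplication by $(f(s)-f(t))/(s-t)$, so $\mathcal B_f=f(s)(s-T)^{-1}$. Expanding in powers of $s^{-1}$ gives
\begin{equation}\label{eq:orth}
\Phi_C(f)=0\iff\tr(XC)=0\text{ for all }X\in F[T].
\end{equation}

\begin{definition}
The matrix $C$ is \emph{base point free} if $\ker\Phi_C$ has dimension $2$ and its elements, viewed as binary forms of degree $n$, have no common zero in $\mathbb P^1(\overline F)$.
\end{definition}

This fails exactly when, for some point $p\in\mathbb P^1(\overline F)$, the elements of the kernel vanishing at $p$ form a space of dimension at least $2$. As $\mathbb P^1$ is proper, being base point free is a Zariski open condition on $C$. It is also invariant under scaling.

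\begin{lemma}\label{lem:bpf}
Let $F$ be algebraically closed, and let $C\in\Mat_n(F)$ be non-scalar, of trace $0$ and of rank at least $2$. Then some conjugate of $C$ is base point free.
\end{lemma}
\begin{proof}
Fix distinct $a_0,\dots,a_{n-1}\in F$. Call a matrix \emph{full} if its diagonal entries are zero and all its other entries are non-zero.

We first show that a full matrix $(c_{ij})$ has a base point free conjugate. Let $\ell_j\in F[t]_{<n}$ be the Lagrange basis, so $\ell_j(a_i)=\delta_{ij}$, and let $C'$ be the operator with matrix $(c_{ij})$ in this basis. Then
\[
-\Phi_{C'}(f)=\sum_{i\ne j}c_{ji}f(a_i)\frac{\ell_j(s)}{s-a_i}.
\]
Thus $f_0:=\prod_i(t-a_i)$ lies in the kernel. Evaluating at $s=a_k$, we see that every $f$ in the kernel satisfies
\[
f(a_k)\sum_{j\ne k}c_{jk}\ell_j'(a_k)+\sum_{i\ne k}\frac{c_{ki}}{a_k-a_i}f(a_i)=0 .
\]
Fix $p$, impose $f(a_p)=0$, and regard the equations with $k\ne p$ as a square system in the $f(a_k)$, $k\ne p$. Multiply row $p$ of $(c_{ij})$ by $\tau$ and column $p$ by $\tau^{-1}$. The determinant of the system becomes a polynomial in $\tau$ with leading coefficient $\prod_{k\ne p}c_{pk}\ell_p'(a_k)\ne0$. So, after a general diagonal conjugation of $(c_{ij})$, all $n$ determinants are non-zero. For each $p$, the elements of the kernel vanishing at $a_p$ are then multiples of $f_0$. Hence $C'$ is base point free.

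By openness, it now suffices to find a full matrix in the closure $Z$ of the set of non-zero multiples of conjugates of $C$. Suppose that $C-\lambda I$ has rank $1$ for some $\lambda$. Then $\lambda\ne0$. Rank $1$ matrices with the same trace are conjugate, so $C$ is conjugate to the full matrix $\lambda(I-E)$, where all entries of $E$ are $1$.

Otherwise $n\ge3$ and $C$ has $r\le n-2$ invariant factors. Letting $\tau\to0$ in the rational canonical form of $\tau C$, we see that $Z$ contains a nilpotent matrix with $r$ Jordan blocks. Closures of nilpotent classes are given by the dominance order on Jordan types \cite{Ger59}. So $Z$ contains the class of type $(2,2,1,\dots,1)$ if $n\ge4$, and of type $(3)$ if $n=3$. Put $d_j:=\prod_{k\ne j}(a_j-a_k)^{-1}$, so that $\sum_jd_ja_j^k=0$ for $k\le n-2$. The full matrix $N:=((a_i-a_j)d_j)$ has rank $2$, with image spanned by $\mathbf 1=(1,\dots,1)^T$ and $a=(a_i)$. Moreover $N\mathbf 1=0$ and $Na=-(\sum_jd_ja_j^2)\mathbf 1$. So $N$ lies in the class just named.
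\end{proof}

The next lemma will deal with small residue fields. Its use of the polynomial $t^n-\mu t$ is modelled on the matrices $X(\mathbf x,a)$ of Stasinski \cite{Sta18}. What we need in addition is stability under perturbation.

\begin{lemma}\label{lem:local}
Let $(V,\fm)$ be a discrete valuation ring and let $C\in\Mat_n(V)$ be non-scalar of trace $0$. There are $g\in\SL_n(V)$ and $N\ge1$ such that, for every trace $0$ matrix $C'\equiv gCg^{-1}\bmod\fm^N$, the kernel of $\Phi_{C'}$ contains a monic polynomial of degree $n$ in $V[t]$.
\end{lemma}
\begin{proof}
We may divide $C$ by the common factor of its entries. Write $C=\lambda I+dC^\sharp$, with $d\ne0$ and $C^\sharp$ non-scalar modulo $\fm$. Then $(\lambda,d)=V$. Choose a row vector $w_0$ such that $w_0$ and $w_{n-1}:=w_0C^\sharp$ are independent modulo $\fm$, and complete them to a basis $w_0,\dots,w_{n-1}$. Rescaling $d$ and $C^\sharp$ by units, we may assume that this basis has determinant $1$. After the corresponding conjugation, row $0$ of $C$ is $(\lambda,0,\dots,0,d)$ and all off-diagonal entries are divisible by $d$.

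Now conjugate by $I+\sum_{i\ge1}x_iE_{i0}$, with $x_i\in V$. This leaves columns $1,\dots,n-2$ and the entry $c_{0,n-1}=d$ unchanged. It replaces $c_{00}$ by $\lambda-dx_{n-1}$, and adds $dx_i$ to $c_{i,n-1}$ for $i\ge1$.

Let $\Lambda$ be the square matrix $(\varphi_{lm})$ with $0\le l\le n-2$ and $1\le m\le n-1$. By \eqref{eq:phi}, we have $\Lambda=c_{00}I+\Lambda'$, where $\Lambda'$ depends only on columns $1,\dots,n-2$ of $C$. Infinitely many values of $x_{n-1}$ make $c_{00}$ a unit, and we choose one with $\det\Lambda\ne0$. Put $\mu:=d/c_{00}$, so that $\varphi_{0n}-\mu\varphi_{01}=0$. For $1\le l\le n-2$, the expression $\varphi_{ln}-\mu\varphi_{l1}$ is $c_{l,n-1}$ plus a $V$-linear combination of off-diagonal entries in columns $1,\dots,n-2$. So we can choose $x_l$ to make it vanish. Then $t^n-\mu t\in\ker\Phi_C$.

Since $\det\Lambda\ne0$, for $C'$ near $C$ there is a unique polynomial $t^n+\sum_{m=1}^{n-1}f_mt^m$ in $\ker\Phi_{C'}$. It depends continuously on $C'$, so its coefficients lie in $V$ when $C'$ is close enough to $C$.
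\end{proof}

\dedekind
\begin{proof}
By \cite{AM57} we may assume that $R$ is not a field. Let $K$ be its quotient field, and let $C\in\Mat_n(R)$ have trace $0$, with $n\ge2$. If $C$ is scalar, apply Lemma~\ref{lem:LR} with a nilpotent Jordan block. If $C$ has rank $1$, then $C^2=0$. Its image is projective, so there is a projection $e$ of $R^n$ onto $\ker C$, and $C=[e,C]$. So assume that $C$ is non-scalar of rank at least $2$.

Let $\Sigma$ be the set of maximal ideals whose residue field has at most $n$ elements. It is finite, because its members contain $\prod_{q=2}^n(r^q-r)$ for every $r$ in the infinite domain $R$. For $\fp\in\Sigma$, take $g_\fp$ and $N_\fp$ from Lemma~\ref{lem:local} applied to $R_\fp$, and put $J:=\prod_{\fp\in\Sigma}\fp^{N_\fp}$. The group $\SL_n(R/J)$ is generated by elementary matrices, so some $g\in\SL_n(R)$ is congruent to $g_\fp$ modulo $\fp^{N_\fp}$ for all $\fp\in\Sigma$. The congruence subgroup of level $J$ is Zariski dense in $\SL_n(\overline K)$, since its closure contains all elementary matrices. By Lemma~\ref{lem:bpf}, we can therefore also arrange that $gCg^{-1}$ is base point free. Replace $C$ by $gCg^{-1}$.

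Let $\Pi:=\ker\Phi_C\cap R[t]_{\le n}$, and for $f\in\Pi$ put $f^*(z):=z^nf(1/z)$. These polynomials have no common zero in $\overline K$, so the ideal they generate in $R[z]$ contains a non-zero $\rho\in R$. For each maximal ideal $\fp$ containing $\rho$, there are $c_\fp\in R$ and $f\in\Pi$ with $f^*(c_\fp)\notin\fp$. Indeed, if $\fp\in\Sigma$, we take $c_\fp=0$ by Lemma~\ref{lem:local}. Otherwise we take any $f\in\Pi$ that is non-zero modulo $\fp$, which exists as $\Pi$ is saturated, and note that $f^*$ has at most $n$ roots in $R/\fp$.

Choose $c\in R$ congruent to each $c_\fp$. The ideal $\{f^*(c):f\in\Pi\}$ lies in no maximal ideal, so $f^*(c)=1$ for some $f\in\Pi$. We may assume that $\deg f=n$. If not, choose $f_1\in\Pi$ of degree $n$, which exists as $\infty$ is not a base point, and use $f+f_1-f_1^*(c)f$ instead.

Since $f^*(c)\ne0$, the element $1-ct$ is invertible in $K[t]/(f)$. Let $A$ be multiplication by $t/(1-ct)$. The polynomials $v_j:=t^j(1-ct)^{n-1-j}$, $0\le j<n$, form a basis of $R[t]_{<n}$, and $Av_j=v_{j+1}$ for $j<n-1$. Write $f=\sum_{j=0}^n\alpha_jt^j(1-ct)^{n-j}$ with $\alpha_j\in R$. Then $\alpha_n=f^*(c)=1$, so $Av_{n-1}=-\sum_{j<n}\alpha_jv_j$. Hence $A\in\Mat_n(R)$. By \eqref{eq:orth}, $\tr(A^kC)=0$ for all $k\ge0$, and Lemma~\ref{lem:LR} completes the proof.
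\end{proof}

\section{Construction of Trace Zero Non-commutators}\label{sec:construction}
From now on, rows and columns are numbered from $1$. It is enough to construct non-commutators over a localisation.

\begin{lemma}\label{lem:localise}
Let $\fp$ be a prime ideal of a commutative ring $R$. If $\Mat_n(R_\fp)$ contains a trace $0$ non-commutator, then so does $\Mat_n(R)$.
\end{lemma}
\begin{proof}
A unit multiple of the given matrix is the image of a trace $0$ matrix over $R$, and that matrix cannot be a commutator.
\end{proof}

The shape of the following matrix and the use of the relation $\tr(AX)=0$ come from \cite[Section 3]{Suw21}, which builds on \cite{Lis61,Mes06}. There the non-zero entries all have the same order. We will give one entry order $1$ and the others a large order.

\begin{prop}\label{prop:criterion}
Let $(R,\fm)$ be a local ring and $n\ge2$. Let $z_1,\dots,z_{2n-1}\in R$ satisfy $z_1\notin\fm^2$, and suppose that $\sum_ir_iz_i=0$ implies $r_i\in\fm$ for all $i$. Then
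\[
X:=\begin{pmatrix}
z_1&z_2&\cdots&z_n\\
z_{n+1}&0&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
z_{2n-1}&0&\cdots&-z_1
\end{pmatrix}
\]
is a trace $0$ non-commutator.
\end{prop}
\begin{proof}
Suppose that $X=[A,B]$. Subtracting scalar matrices, we may assume that $a_{nn}=b_{nn}=0$. Then $\tr(AX)=0$ is a relation among the $z_i$, whose coefficients are the entries in the first row and first column of $A$. So these entries lie in $\fm$, and the same holds for $B$. Hence $z_1=\sum_i(a_{1i}b_{i1}-b_{1i}a_{i1})\in\fm^2$, a contradiction.
\end{proof}

\main
\begin{proof}
By Lemma~\ref{lem:localise}, we may assume that $(R,\fm)$ is Noetherian local of dimension at least $3$. Choose $x\in\fm\setminus\fm^2$, and let $\overline\fm$ be the maximal ideal of $R/xR$. This ring has dimension at least $2$, so its Hilbert function is unbounded. Hence there are $d\ge2$ and $f_1,\dots,f_{2n-1}\in\fm^d$ whose images in $\overline\fm^d/\overline\fm^{d+1}$ are linearly independent over $R/\fm$. Put $z_1:=x+f_1$ and $z_i:=f_i$ for $i\ge2$. Then $z_1\notin\fm^2$. Reducing a relation $\sum_ir_iz_i=0$ modulo $x$ shows that all $r_i$ lie in $\fm$. So Proposition~\ref{prop:criterion} applies.
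\end{proof}

\begin{example}
Over $k[x,y,z]$, for any field $k$, we can take $z_1=x+y^{2n-2}$ and $z_i=y^{2n-1-i}z^{i-1}$ for $2\le i\le 2n-1$.
\end{example}

\section{Polynomial Matrices over a Valued Field}\label{sec:valued}
This section prepares for Theorem~\ref{thm:surface}. Let $V$ be a complete discrete valuation ring with uniformiser $y$, quotient field $K$ and valuation $v$. For a vector $z$, let $v(z)$ be the least valuation of its coordinates.

Greenberg \cite{Gre66} proved that a finite system of polynomial equations over $V$ has a solution in $V$ if it has one modulo every power of $y$. Applying this on each chart $z_j=1$ gives the following.

\begin{thm}[Greenberg]\label{thm:greenberg}
Let $F_1,\dots,F_s$ be homogeneous polynomials over $K$ with no common non-trivial zero over $K$. Then there is an $N$ such that $\min_iv(F_i(z))<N$ for every vector $z$ over $K$ with $v(z)=0$.
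\end{thm}

In particular, the absence of a non-trivial zero persists under small changes of the coefficients.

For a commutative ring $S$, put $L(S):=\Mat_3(S)/SI$. We represent its elements by matrices with $(1,1)$ entry $0$. The commutator $[A,B]$ depends only on $A\wedge B\in\bigwedge^2L(S)$, through a linear map $\beta\colon\bigwedge^2L(S)\to\Mat_3(S)$. This is the viewpoint that Lissner \cite{Lis61,Lis65} used for $2\times2$ matrices. We now record some closed conditions satisfied by $A\wedge B$.

\begin{definition}
Let $C\in\Mat_3(S)$ have trace $0$. An element $P\in\bigwedge^2L(S)$ is \emph{adapted} to $C$ if
\begin{enumerate}
\item $P$ satisfies the Pl\"ucker relations;
\item $\beta(P)\wedge C=0$ in $\bigwedge^2\Mat_3(S)$; and
\item $\tr(XC)=\tr(X^2C)=0$ whenever $X$ is the contraction of $P$ with a coordinate function on $L(S)$, or with a sum of two of them.
\end{enumerate}
\end{definition}

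These are finitely many equations with integer coefficients, each homogeneous in $P$ and in $C$. If $C=[A,B]$, then $A\wedge B$ is adapted to $C$, because $A$, $B$, $A^2$, $B^2$ and $AB+BA$ are all orthogonal to $[A,B]$ under the trace form. Over a field, a non-zero $P$ is adapted to a non-zero $C$ exactly when $P=A\wedge B$, the matrix $[A,B]$ is a multiple of $C$, and $\tr(XC)=\tr(X^2C)=0$ for all $X$ in the span of $I,A,B$. This description is invariant under conjugation and transposition.

The goal of the section is the following theorem.

\begin{thm}\label{thm:anisotropic}
There are an integer $d$ and a trace $0$ matrix $\Gamma\in\Mat_3(K[\xi])$ of degree at most $d$ such that no non-zero $P\in\bigwedge^2L(K[\xi])$ of degree at most $d$ is adapted to $\Gamma$.
\end{thm}

We first construct a quadratic matrix for which an adapted $P$ must have degree at least $2$, with a constrained leading coefficient in the case of equality. We then combine many copies of it by partial fractions, so that the constraints become incompatible.

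For the next three lemmas, assume that the residue field has at least $11$ elements, and let $h_1,h_2,h_3\in V$ be units with sum $0$. Choose a unit $\gamma$ that is not congruent modulo $y$ to any of the at most nine elements $-h_i^2h_j^2/h_k$ with $i\ne j$. Put
\[
(c_1,c_2,c_3):=\bigl(yh_1^2,\ yh_2^2,\ y(h_3^2+y)\bigr),\qquad(b_1,b_2,b_3):=(y,y,\gamma),\qquad a_i:=c_i/b_i,
\]
and $b:=b_1b_2b_3$. Then
\begin{equation}\label{eq:val}
v(h_k)=0,\qquad v(c_i)=1,\qquad v(b)=2,\qquad v(c_ic_j+h_kb)=2\quad\text{for all }k\text{ and }i\ne j.
\end{equation}
Define constant matrices $H,U,U'$ by
\[
C(\xi)=\xi^2H+\xi U+U':=\begin{pmatrix}
h_1\xi^2&a_1\xi&b_3\\
b_1&h_2\xi^2&a_2\xi\\
a_3\xi&b_2&h_3\xi^2
\end{pmatrix}.
\]

\begin{lemma}\label{lem:constant}
If $A\in\Mat_3(K)$ satisfies $\tr(AC(\xi))=\tr(A^2C(\xi))=0$, then $A$ is scalar.
\end{lemma}
\begin{proof}
The algebra $K[A]$ is orthogonal to $W:=KH+KU+KU'$. Suppose that $\dim K[A]=2$. Then $K[A]$ contains a rank $1$ matrix $uw^T$, so $Wu$ lies in the plane $\ker w^T$. Hence some non-zero element of $W$ is singular. But
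\[
\det(t_0H+t_1U+t_2U')=h_1h_2h_3t_0^3+a_1a_2a_3t_1^3+bt_2^3-(h_1c_2+h_2c_3+h_3c_1)t_0t_1t_2 .
\]
The first three terms have valuations $3v(t_0)$, $1+3v(t_1)$ and $2+3v(t_2)$, which are distinct when finite. The valuation of the last term is at least their average. So the determinant vanishes only for $t_0=t_1=t_2=0$, a contradiction.

Suppose that $\dim K[A]=3$. The diagonal parts of the elements of $K[A]$ lie in the plane orthogonal to $H$, so $K[A]$ contains a non-zero $X=(x_{ij})$ with zero diagonal. Put $(q_1,q_2,q_3):=(b_1x_{12},b_2x_{23},b_3x_{31})$. The equations $\tr(XU')=0$ and $\tr(X^2U)=0$ become
\[
q_1+q_2+q_3=0,\qquad c_1q_2q_3+c_2q_3q_1+c_3q_1q_2=0 .
\]
Eliminating $q_3$ gives $(h_2q_1-h_1q_2)^2=yq_1q_2$. A non-zero solution can be scaled so that $v(q_1,q_2)=0$. Reducing modulo $y$ then shows that both $q_1$ and $q_2$ are units, so a square has valuation $1$. Hence all $q_i$ vanish. The equations $\tr(XU)=\tr(X^2U')=0$ give the same system for $(a_1x_{21},a_2x_{32},a_3x_{13})$. Thus $X=0$, a contradiction.
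\end{proof}

Conjugation by $\nu(\tau):=\diag(1,\tau,\tau^3)$ grades $L(K)$. The six matrices $E_{ij}$ with $i\ne j$ have the distinct weights $\pm1,\pm2,\pm3$, and the diagonal matrices have weight $0$. The weights on $\bigwedge^2L(K)$ lie between $-5$ and $5$. We write $Q^{(w)}$ for the component of weight $w$ of $Q$.

\begin{lemma}\label{lem:quadratic}
If $P=\xi^2Q+\xi Q'+Q''$ is non-zero and adapted to $C(\xi)$, then $Q^{(w)}\ne0$ for at least two weights $w$.
\end{lemma}
\begin{proof}
Intersect the plane defined by $P$ with $L(K[\xi])$, and choose a basis $A,B$ of this free module with $\deg A+\deg B$ minimal. The leading coefficients $A_0,B_0$ are then independent, and $P$ is a polynomial multiple of $A\wedge B$. So $\deg A+\deg B\le2$. By Lemma~\ref{lem:constant}, neither $A$ nor $B$ is constant. After scaling, we have $A=\xi A_0+A_1$, $B=\xi B_0+B_1$ and $Q=A_0\wedge B_0\ne0$. Taking top coefficients in the equations shows that $Q$ is adapted to $H$.

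Suppose that $Q$ has a single weight. Then we may take $A_0$ and $B_0$ to be weight vectors. Neither is diagonal: the algebra generated by a non-scalar diagonal matrix contains some $E_{ii}$, and $\tr(E_{ii}H)\ne0$. Let $\{i,j,k\}=\{1,2,3\}$. The pair $E_{ij},E_{ji}$ is excluded because $\tr((E_{ij}+E_{ji})^2H)=-h_k\ne0$. The pair $E_{ij},E_{jk}$ is excluded because its commutator is not a multiple of $H$. So $A_0$ and $B_0$ are matrix units in the same row or the same column.

Cyclic permutation of the indices and reflection in the antidiagonal preserve the shape of $C(\xi)$ and the conditions \eqref{eq:val}. Apart from $\sum h_i=0$ and $c_i=a_ib_i$, we use nothing else below. So we may assume that $A_0=E_{12}$ and $B_0=E_{13}$.

The entries of $C(\xi)$ are coprime, so $[A,B]$ is a constant multiple of $C(\xi)$. As $[A_0,B_0]=0$, we get $[A,B]=0$. The coefficient of $\xi$ gives $[E_{12},B_1]=[E_{13},A_1]$, and the last two rows of this equation show that $A_1$ and $B_1$ have zero first column. The lower right $2\times2$ blocks of $A$ and $B$ are constant and commute, so a non-trivial combination of them is scalar. Thus $KA+KB$ has a basis
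\[
X=\begin{pmatrix}0&u\\0&\mu I_2\end{pmatrix},\qquad Y=\begin{pmatrix}0&u'\\0&Y'\end{pmatrix},
\]
where $\mu\in\{0,1\}$, $Y'\in\Mat_2(K)$, and $u,u'$ are rows of degree at most $1$. The equation $[X,Y]=0$ says that $uY'=\mu u'$. The equation $\tr(XC(\xi))=0$ reads $b_1u_1+a_3\xi u_2=\mu h_1\xi^2$, so
\[
u=\bigl(\rho a_3\xi,\ \mu h_1\xi/a_3-\rho b_1\bigr)\quad\text{for some }\rho\in K.
\]
If $\mu=0$, then $\rho\ne0$, and $uY'=0$ forces $Y'=0$. The same computation for $Y$ then shows that $Y\in KX$, a contradiction.

So $\mu=1$ and $u'=uY'$. As $Y\notin KX$, the matrix $Y'$ is not scalar. We have $0=\tr(YC(\xi))=\tr(Y'D)$, where
\[
D=\begin{pmatrix}h_2\xi^2&a_2\xi\\b_2&h_3\xi^2\end{pmatrix}+\begin{pmatrix}b_1\\a_3\xi\end{pmatrix}u
=\begin{pmatrix}h_2\xi^2+\rho a_3b_1\xi&\kappa\xi-\rho b_1^2\\ \rho a_3^2\xi^2+b_2&-h_2\xi^2-\rho a_3b_1\xi\end{pmatrix}
\]
and $\kappa:=a_2+b_1h_1/a_3$. Therefore $D_{11},D_{12},D_{21}$ are linearly dependent over $K$. The determinant of their coefficients is $h_2b_2\kappa-(\rho a_3b_1)^3$, so
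\[
(\rho a_3b_1)^3=h_2b_2\kappa=h_2(c_2c_3+h_1b)/c_3 .
\]
By \eqref{eq:val} the right side has valuation $1$, which is impossible for a cube.
\end{proof}

\begin{lemma}\label{lem:pigeonhole}
There are conjugates $C_i(\xi)=\xi^2H+\xi U_i+U_i'$ of $C(\xi)$, $1\le i\le56$, by diagonal matrices over $K$, with the following property. If $\xi^2Q+\xi Q_i'+Q_i''$ is adapted to $C_i(\xi)$ for every $i$, then $Q$ and all the $Q_i',Q_i''$ are zero.
\end{lemma}
\begin{proof}
For each weight $w$, consider the equations saying that $P=\xi^2Q+\xi Q'+Q''$ is adapted to $C(\xi)$ and that $Q^{(w')}=0$ for all $w'\ne w$. By Lemma~\ref{lem:quadratic} they have no non-zero solution. Apply Theorem~\ref{thm:greenberg} to each of these systems. We obtain $N\ge1$ such that every adapted $P$ with $v(P)=0$ has $0\le v(Q^{(w)})<N$ for at least two weights $w$.

Put $g_i:=\nu(y^{2Ni})$ and $C_i:=g_i^{-1}Cg_i$. Suppose we are given elements as in the statement, with $Q\ne0$. Conjugation by $g_i$ multiplies $Q^{(w)}$ by $y^{2Niw}$. So for each $i$ there are weights $w\ne w'$ with $Q^{(w)},Q^{(w')}\ne0$ and
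\[
\bigl|v(Q^{(w)})-v(Q^{(w')})+2Ni(w-w')\bigr|<N .
\]
A given pair $\{w,w'\}$ satisfies this for at most one $i$, and there are at most $\binom{11}2=55$ pairs. Hence $Q=0$. The other elements then vanish by Lemma~\ref{lem:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anisotropic}]
The residue field is now arbitrary. Let $K':=K$ if it has at least $11$ elements, and let $K'$ be the unramified extension of degree $4$ otherwise. Choose a trace $0$ matrix $H\in\Mat_3(K)$ that is diagonalisable over $K'$ with unit eigenvalues. If the residue field is $\mathbb F_2$, take the permutation matrix of a $3$-cycle. Otherwise take $\diag(1,h,-1-h)$ with $h$ and $1+h$ units.

Apply Lemma~\ref{lem:pigeonhole} over $K'$, in an eigenbasis of $H$. Choose $p_1,\dots,p_{56}\in K'$ whose $r:=56[K':K]$ Galois conjugates are distinct. Extend the list of triples $(p_i,U_i,U_i')$ to $1\le i\le r$ by adding their Galois conjugates. Lemma~\ref{lem:quadratic} shows that a non-zero element of degree at most $1$ cannot be adapted to any of the added matrices $C_i$. So the conclusion of Lemma~\ref{lem:pigeonhole} holds for the whole list.

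Put $d:=2r$ and $G:=\prod_i(\xi-p_i)^2$. For $\varepsilon\in K^\times$, let
\[
\Gamma:=G\cdot\Bigl(H+\sum_{i=1}^r\Bigl(\frac{\varepsilon U_i}{\xi-p_i}+\frac{\varepsilon^2U_i'}{(\xi-p_i)^2}\Bigr)\Bigr).
\]
This has trace $0$ and degree $d$. It is Galois invariant, so it lies in $\Mat_3(K[\xi])$. Suppose that a non-zero $P$ of degree at most $d$ is adapted to $\Gamma$, and write
\[
P=G\cdot\Bigl(Q+\sum_{i=1}^r\Bigl(\frac{\varepsilon Q_i'}{\xi-p_i}+\frac{\varepsilon^2Q_i''}{(\xi-p_i)^2}\Bigr)\Bigr).
\]
Scale $P$ so that the vector $z:=(Q,(Q_i',Q_i'')_i)$ has $v(z)=0$.

Fix $i$, substitute $\xi=p_i+\varepsilon\eta$, and multiply both $P$ and $\Gamma$ by $\eta^2/G$. By homogeneity, the resulting elements over $K'[[\eta]]$ are still adapted. They are
\[
\eta^2Q+\eta Q_i'+Q_i''+\Delta_i\qquad\text{and}\qquad C_i(\eta)+\Delta_i',
\]
where $\Delta_i,\Delta_i'$ collect the terms with index $j\ne i$. Once $v(\varepsilon)$ is large, all coefficients of $\Delta_i$ and $\Delta_i'$ have valuation at least $v(\varepsilon)-c$, for a constant $c$ independent of $\varepsilon$ and $P$. So $z$ satisfies the homogeneous system of Lemma~\ref{lem:pigeonhole}, up to an error that tends to $0$ with $\varepsilon$. That system has no non-zero solution over $K'$. For $v(\varepsilon)$ large, this contradicts Theorem~\ref{thm:greenberg}.
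\end{proof}

\section{Trace Zero $3\times3$ Matrices}\label{sec:3x3}
We now turn $\Gamma$ into a matrix over a ring of dimension $2$. For $k[[x,y]]$, the idea is to substitute $\xi=x/y^e$ with $e$ large and to clear denominators. A solution of $[A,B]=C$ then yields an approximately adapted element of degree at most $d$. To treat singular rings, we use Lipman's theorem \cite{Lip78} that an integral excellent scheme of dimension $2$ admits a proper birational morphism from a regular scheme.

\surface
\begin{proof}
By Lemma~\ref{lem:localise}, we may assume that $(R,\fm)$ is Noetherian local of dimension $2$. Let $D$ be a quotient of the completion of $R$ that is a domain of dimension $2$. It is excellent, so $\Spec D$ has a resolution. Let $(S,\fm_S)$ be the local ring at a closed point of the resolution. Then $S$ is regular, has dimension $2$ by the dimension formula, and dominates $D$. It is a localisation of a $D$-subalgebra of $D[1/t]$, for some non-zero $t$ in the maximal ideal of $D$.

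Choose $x\in\fm_S\setminus\fm_S^2$ not dividing $t$. This is possible because $\fm_S\setminus\fm_S^2$ contains infinitely many non-associate primes. Any finite subset of $S$ is carried into $D$ by multiplication by a unit of $S$ times a power of $t$, and such an element is non-zero modulo $x$.

Let $V$ be the completion of the discrete valuation ring $S/xS$, and take $\Gamma=\sum_{j=0}^d\Gamma_j\xi^j$ from Theorem~\ref{thm:anisotropic}. Its property is preserved by scaling and, by Theorem~\ref{thm:greenberg}, by small perturbations. So we may assume that each $\Gamma_j$ is the image of a trace $0$ matrix $\widetilde\Gamma_j\in\Mat_3(S)$. Scaling again, we may assume that $x^j\widetilde\Gamma_j\in\Mat_3(D)$ for all $j$. Since $\Gamma\ne0$, we can fix $b\ge1$ with $\Gamma\not\equiv0\bmod t^b$.

Let $e>b$, and for $m\ge0$ define the ideal
\[
I_m:=(x^jt^l:je+l\ge m)\subset S .
\]
It contains a power of $\fm_S$, and $I_1=(x,t)$. The image of $R$ is dense in $D$, so there is a trace $0$ matrix $C\in\Mat_3(R)$ whose image in $\Mat_3(S)$ satisfies
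\[
C\equiv\sum_{j=0}^dx^jt^{e(d-j)}\widetilde\Gamma_j\mod I_{(d+1)e}.
\]
We claim that $C$ is not a commutator if $e$ is large.

Let $S':=S[\xi]/(x-t^e\xi)$. As $x,t$ is a regular sequence, $t$ is a non-zero-divisor in $S'$. We have $S'/t^eS'=(V/t^eV)[\xi]$ and $I_mS'\subset t^mS'$. Over $S'$ we can thus write $C=t^{de}C_0$, where $C_0\equiv\Gamma\bmod t^e$. In particular, not all entries of $C$ lie in $I_{de+b}$.

Suppose that $C=[A,B]$, and put $P:=A\wedge B\in\bigwedge^2L(S)$. Let $m$ be the largest integer such that all coordinates of $P$ lie in $I_m$. Since $C=\beta(P)$, we have $m<de+b<(d+1)e$. So we can write
\[
P=\sum_{j=0}^{d+1}x^jt^{\max(m-je,\,0)}P_j,\qquad P_j\in{\textstyle\bigwedge^2}L(S).
\]
By maximality of $m$, some $P_j$ with $je\le m$ is non-zero modulo $(x,t)$, and such a $j$ is at most $d$. Over $S'$ we have
\[
t^{-m}P=\sum_{j=0}^{d+1}t^{\max(je-m,\,0)}P_j\xi^j .
\]
This element is adapted to $C_0$, by homogeneity and because $t$ is a non-zero-divisor. Its term with $j=d+1$ is divisible by $t^{e-b}$.

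Drop that term and map the coefficients to $V$. We obtain $\overline P\in\bigwedge^2L(V[\xi])$ of degree at most $d$, which has $0\le v(\overline P)<v(t)$ and is adapted to $\Gamma$ modulo $t^{e-b}$. None of $\Gamma$, $b$ and $v(t)$ depends on $e$. For large $e$, this contradicts Theorem~\ref{thm:greenberg} and the choice of $\Gamma$.
\end{proof}

\classification
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:surface}. If (3) holds, then $R$ is a field or a Dedekind domain, so (1) follows from \cite{AM57} and Theorem~\ref{thm:dedekind}.
\end{proof}

Let $R$ be a regular local ring of dimension $m$, and let $n\ge2$. All trace $0$ matrices in $\Mat_n(R)$ are commutators if $m\le1$ or $(m,n)=(2,2)$. Some are not if $m\ge3$ or $(m,n)=(2,3)$. We have not been able to decide the remaining case, since Section~\ref{sec:valued} relies on the size being $3$.

\begin{question}\label{q:open}
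Let $R$ be a regular local ring of dimension $2$ and $n\ge4$. Does $\Mat_n(R)$ contain a trace $0$ non-commutator?
\end{question}

\end{document}
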